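\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AP}{\mathcal{AP}_k}
\newcommand{\parith}{p^{\mathrm{AP}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Arithmetical subword complexity: an elementary proof]
{Arithmetical subword complexity of automatic sequences: an elementary proof}
\author{Claude}
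\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny and M\"ullner proved that an automatic sequence with effective
alphabet size $r$ contains at least $r^\ell$ words of length $\ell$ along
arithmetic progressions, and at most $r^\ell\exp(o(\ell))$ such words along
polynomials of bounded degree. We give a short, self-contained proof that uses
neither Gowers norms nor equidistribution estimates. The lower bound comes from
tracking one carry in a finite group. The upper bound comes from a recursive
inequality, which gives the error term $\exp(O(\ell^\eta))$ with $\eta<1$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $a\colon\NN_0\to\Omega$ over a finite alphabet is $k$-automatic if a
finite automaton can compute $a(n)$ from the base-$k$ digits of $n$. Such a
sequence has only $O(\ell)$ subwords of length $\ell$ \cite{AS}, but its
subsequences may have many more. The Thue--Morse sequence, which records the
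parity of the binary digit sum, is normal along the squares \cite{DMR}, and it
contains every binary word along some arithmetic progression \cite{AFF}.

The last property is measured by the \emph{arithmetical subword complexity} of
Avgustinovich, Fon-Der-Flaass and Frid \cite{AFF},
\[
 \parith_a(\ell)=\#\set{(a(n+iD))_{i=0}^{\ell-1}}{n\geq0,\ D\geq1}.
\]
Konieczny and M\"ullner \cite{KM} also introduced the \emph{polynomial subword
complexity}
\[
 p_a^{\leq d}(\ell)=\#\set{(a(F(i)))_{i=0}^{\ell-1}}
 {F\in\RR[X],\ \deg F\leq d,\ F(\NN_0)\subset\NN_0}.
\]
Both grow exponentially for the Thue--Morse sequence and for many of its
relatives \cite{AFF,Frid}. For periodic sequences they are bounded, and for
synchronising sequences they are $\exp(o(\ell))$, by a result of Deshouillers,
Drmota, M\"ullner, Shubin and Spiegelhofer \cite{DDMSS}.

The growth rate for an arbitrary automatic sequence was found in \cite{KM}. To
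state it, let $\AP$ be the family of sets
\begin{equation}\label{eq:AP}
 \set{n\in\NN_0}{
 \begin{array}{l}
 n\equiv c \bmod q,\text{ and the base-$k$ expansion of $n$ has}\\
 \text{prefix $u$, suffix $v$ and length}\equiv\lambda\bmod m
 \end{array}},
\end{equation}
where $u,v$ are words, $u$ does not begin with $0$, $c,\lambda\in\ZZ$,
$m,q\in\NN$ and $\gcd(q,k)=1$.

\begin{definition}[\cite{KM}]\label{def:r}
The \emph{effective alphabet size} of a $k$-automatic sequence $a$ is
\[
 r=\max_{P\in\AP}\ \min_{Q\in\AP,\ Q\subset P}\ \#a(Q).
\]
\end{definition}

For instance, $r=1$ for periodic sequences and $r=2$ for the Thue--Morse
sequence. The purpose of this paper is to give an elementary proof of the main
theorem of \cite{KM}, in the following form.

\begin{alphatheorem}\label{thm:main}
Let $r$ be the effective alphabet size of a $k$-automatic sequence $a$, and let
$d\in\NN$. There is $\eta<1$ such that for all $\ell\geq1$,
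\[
 r^\ell\leq\parith_a(\ell)\leq p_a^{\leq d}(\ell)
 \leq r^\ell\exp\bigl(O(\ell^\eta)\bigr).
\]
The exponent $\eta$ and the implied constant depend only on $a$, $k$ and $d$.
\end{alphatheorem}

\begin{remark}
In \cite{KM} the theorem is proved with $o(\ell)$ in place of $O(\ell^\eta)$.
The sharper error term is announced there in a remark, with a partial sketch.
\end{remark}

The criterion for maximal complexity and the statement on frequencies obtained
in \cite{KM} follow from our argument as well.

\begin{corollary}\label{cor:max}
Let $a\colon\NN_0\to\Omega$ be $k$-automatic. Every word over $\Omega$ occurs in
$a$ along an arithmetic progression if and only if $r=\#\Omega$. In that case,
each word of length at least $2$ occurs along $\gg N^2$ progressions contained
in $[0,N)$, as $N\to\infty$.
\end{corollary}

In \cite{KM}, the lower bound is deduced from the theorem of Byszewski,
Konieczny and M\"ullner \cite{BKM} that an automatic sequence is the sum of a
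structured part and a Gowers uniform part. The upper bound is proved first for
primitive automata, using the height of a substitution and the estimate of
\cite{DDMSS}, and is then extended by a covering argument. We use none of these
results, and we treat all automata at once.

For the lower bound, we attach a permutation $f(n)$ to each integer $n$, in such
a way that the patterns of $f$ along progressions lie in a group of attainable
patterns. The increment $f(n)^{-1}f(n+1)$ usually depends only on the last few
digits of $n$. This lets us alter one entry of a pattern while keeping the
others, and the only obstruction is periodic. For the upper bound, we split an
interval into a bounded number $R$ of progressions and find, for each polynomial
$F$, \emph{one} of them on which $a\circ F$ takes at most $r$ values. This gives
$p_a^{\leq d}(R\ell)\ll r^\ell p_a^{\leq d}(\ell)^{R-1}$, and iterating this
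inequality takes the place of equidistribution.

Some of the ingredients have earlier sources. Extracting a permutation group
from a word with minimal image is classical in the theory of finite semigroups,
and underlies M\"ullner's description of automatic sequences \cite{Mullner}.
Combining patterns by concatenating the digits of progressions is a known device
for Thue--Morse-like words; see \cite[Sec.~3.2]{Parshina} and compare
\cite{AFF,Frid}. Groups of patterns along cubes appear in \cite{BKM}. Lemmas
\ref{lem:last} and \ref{lem:first} below are weak substitutes for the digit
estimates of \cite{DDMSS} and for the covering lemma of \cite[Sec.~4.2]{KM},
respectively.

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{0,\dots,N-1\}$.
The base $k\geq2$ is fixed, $\Sigma_k^*$ is the set of words over the digits
$0,\dots,k-1$, and $\epsilon$ is the empty word. A word $x$ has length $\abs x$
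and value $[x]_k$, with the most significant digit first. The expansion of
$n\in\NN_0$ without leading zeros is $(n)_k$. For $n\in\ZZ$, the word of length
$j$ whose value is congruent to $n$ modulo $k^j$ is $(n)_k^j$. The $p$-adic
valuation is $\nu_p$, and $A\ll B$ means $A=O(B)$.

\section{Preliminaries}

\subsection{Automata}
Fix an automaton computing $a$, with set of states $S$, initial state $s_0$,
transition function $\delta\colon S\times\Sigma_k^*\to S$ and output function
$\tau$. Thus $a(n)=\tau(\delta(s_0,(n)_k))$.

Choose a word $z$ which minimises $\#\delta(S,z)$, and $j\geq1$ such that $0^j$
and $0^{2j}$ act on $S$ in the same way. For the rest of the paper, put
\[
 w=1^iz0^j,\qquad T=\delta(S,w),
\]
where $i\geq1$ is chosen so that $j$ divides $\abs w$. Since $w$ contains $z$,
the size of $T$ is also minimal. Hence for each word $x$ the inclusion
$\delta(T,xw)=\delta(S,wxw)\subset T$ is an equality, and
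\[
 g(x)\colon T\to T,\qquad s\mapsto\delta(s,xw),
\]
is a permutation. Composing permutations from left to right, we have
\begin{equation}\label{eq:mult}
 g(xwy)=g(x)g(y).
\end{equation}
In particular, $G=g(\Sigma_k^*)$ is a finite group. As $0^j$ fixes each state in
$T$, we also have
\begin{equation}\label{eq:zeros}
 g(0^{\abs w}x)=g(x).
\end{equation}
Finally, let $u,v$ be words, with $u$ not beginning with $0$. Since
$\delta(s_0,uw)\in T$, the state reached on reading $uwxwv$ depends on $x$ only
through $g(x)$. So there is a map $\psi_{u,v}\colon G\to\Omega$ with
\begin{equation}\label{eq:output}
 a([uwxwv]_k)=\psi_{u,v}(g(x))\qquad\text{for all }x\in\Sigma_k^*.
\end{equation}

\subsection{Effective alphabet size}
For $m\in\NN$, let
\[
 Z_m=\set{x\in\Sigma_k^*}
 {\abs x\equiv0\bmod m,\quad [x]_k\equiv0\bmod(k^m-1)}.
\]
Fix a multiple $m_0$ of $\abs w$ which minimises $\#g(Z_{m_0})$, and put
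$\Gamma=g(Z_{m_0})$. If $m_0\mid m$ then $Z_m\subset Z_{m_0}$, so
\begin{equation}\label{eq:stable}
 g(Z_m)=\Gamma\qquad\text{whenever }m_0\mid m.
\end{equation}

\begin{lemma}\label{lem:cell}
Every $P\in\AP$ contains a set $Q\in\AP$ of the form
\[
 Q=\set{[uwxwv]_k}{x\in Z_m},
\]
where $m_0\mid m$ and $u$ does not begin with $0$. The words $u$ and $v$ can be
taken arbitrarily long.
\end{lemma}

\begin{proof}
Let $P$ be given by \eqref{eq:AP} with prefix $u_1$, suffix $v_1$ and moduli
$m_1$ and $q$. Let $v$ be any word ending with $v_1$, and let $u=u_11y$ for a
long word $y$. Choosing first the length of $y$ and then its value modulo $q$,
we can ensure that $n_0=[uwwv]_k$ lies in $P$.

Take a multiple $m>\abs{uwwv}$ of $m_0m_1$ such that $q\mid k^m-1$. Define
$Q\in\AP$ by the prefix $uw$, the suffix $wv$, the length $\abs{uwwv}$ modulo
$m$, and the value $n_0$ modulo $k^m-1$. Then $Q\subset P$. Since
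$m>\abs{uwwv}$, the first three conditions say that the expansion is $uwxwv$
with $m\mid\abs x$. For such $x$ we have
$[uwxwv]_k\equiv n_0+k^{\abs{wv}}[x]_k \bmod (k^m-1)$, so the fourth says that
$x\in Z_m$.
\end{proof}

In particular, the sets in $\AP$ are non-empty and $r\geq1$.

\begin{lemma}\label{lem:few}
Fix words $u,v$. Let $Y$ be a set of integers, all congruent modulo
$k^{m_0}-1$, whose expansions have the same length and are of the form $uwxwv$.
Then $\#a(Y)\leq r$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the common length and let $m>\lambda$ be a multiple of $m_0$.
Define $P\in\AP$ by the prefix $uw$, the suffix $wv$, the length $\lambda$
modulo $m$, and the residue of $Y$ modulo $k^{m_0}-1$. Then $Y\subset P$, and
each $n\in P$ has an expansion $uwxwv$. Call $x$ the \emph{core} of $n$.

All cores have the same length modulo $m_0$ and the same value modulo
$k^{m_0}-1$. Hence there is a single word $y$ with $ywx\in Z_{m_0}$ for all
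cores $x$: again, choose first its length and then its value. By
\eqref{eq:mult}, $g(x)\in g(y)^{-1}\Gamma$, so $g$ takes at most $\#\Gamma$
values on the cores of $P$.

Now let $Q\in\AP$ with $Q\subset P$. By Lemma \ref{lem:cell}, applied to $Q$
with a long prefix and suffix, there are words $y',z'$ and a multiple $m'$ of
$m_0$ such that the cores of $Q$ include all words $y'wxwz'$ with
$x\in Z_{m'}$. By \eqref{eq:mult} and \eqref{eq:stable}, $g$ takes $\#\Gamma$
values on these words. Thus $g$ takes the same values on the cores of $Q$ as on
those of $P$, and $a(Q)=a(P)$ by \eqref{eq:output}. As $Q$ was arbitrary,
$\#a(P)\leq r$.
\end{proof}

\subsection{Prescribing digits}
Both bounds use the following observation.

\begin{lemma}\label{lem:digits}
Let $z$ be a word, and let $n,A\in\ZZ$ and $j\in\NN$ satisfy
$\gcd(A,k^j)\leq k^{j-\abs z}$. Then $(n+hA)_k^j$ begins with $z$ for some
$h\in\NN_0$.
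\end{lemma}

\begin{proof}
Modulo $k^j$, the numbers $n+hA$ fill a residue class modulo $\gcd(A,k^j)$. The
words of length $j$ beginning with $z$ represent $k^{j-\abs z}$ consecutive
integers, and one of these lies in that class.
\end{proof}

\section{Lower bound}

Fix $\ell\geq1$. A \emph{progression of words} is a tuple $(x_i)_{i\in[\ell]}$
of words of equal length whose values form an arithmetic progression with
positive difference. Let
\[
 H=\set{(g(x_i))_{i\in[\ell]}}{(x_i)\text{ is a progression of words}}
 \subset G^\ell.
\]
If $(x_i)$ is a progression of words, and $(y_i)$ is either a progression of
words or a constant tuple, then $(x_iwy_i)$ is a progression of words. By
\eqref{eq:mult}, $H$ is therefore a subgroup of the finite group $G^\ell$, and
it contains all constant tuples.

\begin{proposition}\label{prop:full}
We have $\Gamma^\ell\subset H$.
\end{proposition}

\begin{proof}
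For $t\in[\ell]$, let $G_t$ be the group of those $\gamma\in G$ for which $H$
contains the tuple with $\gamma$ in position $t$ and the identity elsewhere.
Since $H$ contains the constant tuples, $G_t$ is normal in $G$. Moreover, $H$
contains $\prod_{t\in[\ell]}g(\epsilon)G_t$. So it suffices to fix $t$ and show
that $\Gamma\subset g(\epsilon)G_t$.

For $n\in\NN_0$ put $f(n)=g(x)$, where $x$ is any word of value $n$ whose length
is divisible by $\abs w$. This is well defined by \eqref{eq:zeros}. Put
\[
 \Delta(n)=f(n)^{-1}f(n+1).
\]
For $n\geq0$ and $D\geq1$, both $(f(n+iD))_i$ and $(f(n+1+iD))_i$ lie in $H$, so
\begin{equation}\label{eq:DeltaH}
 (\Delta(n+iD))_{i\in[\ell]}\in H.
\end{equation}
Fix $B\in\NN$ with $k^{B-\abs w-1}\geq\ell$, and let $L=\ell B$.

\smallskip
\emph{Step 1. If $n\geq0$ and $(n)_k^L$ contains $w0$, then
$\Delta(n+k^L)=\Delta(n)$.}

The word $(n)_k^L$ ends with $wy$, where $y$ begins with $0$. Let $y'$ be the
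word of length $\abs y$ and value $[y]_k+1$. Write $n=[xwy]_k$, padding $x$ with
zeros so that $\abs w$ divides $\abs{xwy}$. Then $n+1=[xwy']_k$, and
\eqref{eq:mult} gives $\Delta(n)=g(y)^{-1}g(y')$. Replacing $n$ with $n+k^L$
changes only $x$.

\smallskip
\emph{Step 2. For every $n\geq\ell k^L$ we have
$\Delta(n+k^L)\equiv\Delta(n)\bmod G_t$.}

We place $n$ in position $t$ of a progression $n_i=n+(i-t)D$ whose other terms
are covered by Step 1. Start with $D=0$. For each $i\in[\ell]\setminus\{t\}$, in
increasing order, add a multiple of $k^{iB}$ to $D$ so that $(n_i)_k^{(i+1)B}$
begins with $w0$. Lemma \ref{lem:digits} allows this, because $A=(i-t)k^{iB}$
satisfies $0<\abs A\leq k^{(i+1)B-\abs w-1}$. Later additions do not affect
these digits. At the end, reduce $D$ modulo $k^L$ so that $1\leq D\leq k^L$.

Now all $n_i$ are non-negative, and $(n_i)_k^L$ contains $w0$ for each
$i\neq t$. The tuples $(\Delta(n_i))_i$ and $(\Delta(n_i+k^L))_i$ lie in $H$ by
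\eqref{eq:DeltaH}, and they agree outside position $t$ by Step 1. Taking their
quotient, we get $\Delta(n)^{-1}\Delta(n+k^L)\in G_t$.

\smallskip
\emph{Step 3. We have $\Gamma\subset g(\epsilon)G_t$.}

By Step 2, for $n\geq\ell k^L$ and $j\geq0$,
\[
 f(n+jk^L)\equiv f(n)\bigl(\Delta(n)\Delta(n+1)\cdots\Delta(n+k^L-1)\bigr)^j
 \bmod G_t.
\]
So $f\bmod G_t$ has period $k^L\#G$ from $\ell k^L$ onwards. Choose a multiple
$m$ of $m_0$ such that $k^m\geq\ell k^L$ and this period divides $k^m(k^m-1)$.
For $x\in Z_m$, the integers $[xw0^m]_k$ and $[w0^m]_k$ are at least $k^m$ and
differ by a multiple of the period. Hence
\[
 g(x)g(0^m)=f([xw0^m]_k)\equiv f([w0^m]_k)=g(\epsilon)g(0^m)\bmod G_t.
\]
Thus $\Gamma=g(Z_m)\subset g(\epsilon)G_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Let $P$ attain the maximum in Definition \ref{def:r}, and take $Q$, $u$ and $v$
from Lemma \ref{lem:cell}. The set $\Theta=a(Q)$ has at least $r$ elements, and
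$\Theta=\psi_{u,v}(\Gamma)$ by \eqref{eq:output} and \eqref{eq:stable}. By
Proposition \ref{prop:full}, every word in $\Theta^\ell$ equals
$(\psi_{u,v}(g(x_i)))_i$ for some progression of words $(x_i)$. By
\eqref{eq:output}, it occurs in $a$ along the arithmetic progression
$([uwx_iwv]_k)_i$. Hence $\parith_a(\ell)\geq r^\ell$.
\end{proof}

\section{Upper bound}

Fix $d\in\NN$, and call $F\in\RR[X]$ \emph{admissible} if $\deg F\leq d$ and
$F(\NN_0)\subset\NN_0$. By Newton's interpolation formula, such an $F$ satisfies
$d!F\in\ZZ[X]$. In particular, $F\bmod q$ has period $d!q$ for each $q\in\NN$.

\subsection{Digits of polynomial values}
To apply Lemma \ref{lem:few}, we need many values of $F$ to share a suffix
beginning with $w$ and a prefix ending with $w$. A residue class will provide
the suffix, and an interval the prefix.

\begin{lemma}\label{lem:last}
There is $K_1=K_1(k,d,w)$ such that for every non-constant admissible $F$ there
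are an integer $c$ and a word $v$ with $(F(n))_k^{\abs{wv}}=wv$ for all
$n\in\NN_0$ with $n\equiv c\bmod K_1$.
\end{lemma}

\begin{proof}
If all values of $F$ on $\NN_0$ have the same last digit $e$, it suffices to
treat the admissible polynomial $(F-e)/k$ and then append $e$ to $v$. As $F$ is
not constant, this can happen only finitely many times in a row. So we may
assume that $k\nmid F(n)-F(0)$ for some $n\in\NN_0$. Then
$\nu_p(F(n)-F(0))<\nu_p(k)$ for some prime $p\mid k$.

Interpolating $F'$ and integrating, we see that the coefficients of $F-F(0)$ are
linear combinations of $F'(0),\dots,F'(d-1)$ with rational weights that depend
only on $d$. One of these coefficients has valuation less than $\nu_p(k)$. Hence
for some $n_0\in[d]$ the integer $A=d!F'(n_0)$ satisfies $\nu_p(A)\leq C$, where
$C=C(k,d)$.

Let $i$ be the least integer with $2^{i-C}\geq k^{\abs w}$. Taylor's formula for
$d!F\in\ZZ[X]$ gives
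\[
 F(n_0+d!k^ih)\equiv F(n_0)+hk^iA\bmod k^{2i}\qquad(h\in\NN_0),
\]
and $\gcd(k^iA,k^{2i})\leq k^{2i}p^{C-i}\leq k^{2i-\abs w}$. By Lemma
\ref{lem:digits}, there is $c=n_0+d!k^ih$ such that $(F(c))_k^{2i}$ begins with
$w$. Now take $K_1=d!k^{2i}$, which is a period of $F\bmod k^{2i}$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $K$ be a multiple of $d$ that is large enough in terms of $k$, $d$ and $w$.
For every non-constant admissible $F$ and every $M\in\NN$ there is $b\in[K]$
such that the expansions $(F(n))_k$ with $bM\leq n<(b+1)M$ have the same length
and a common prefix of the form $uw$.
\end{lemma}

\begin{proof}
Put $N=KM$, and let $J\subset[0,\infty)$ be the shortest interval containing
$F(0),\dots,F(N)$. Since $F$ takes each value at most $d$ times, its length
satisfies $\abs J\geq K/d-1\geq2k^{\abs w}$. Define $j\in\NN_0$ by
\[
 2k^{j+\abs w}\leq\abs J<2k^{j+\abs w+1}.
\]
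Then $J$ contains two consecutive multiples of $k^{j+\abs w}$. Between them lies
an interval $J'=[hk^j,(h+1)k^j)$ with $(h)_k$ of the form $uw$. Pick a real
$\xi\in[0,N]$ such that $F(\xi)$ is the midpoint of $J'$, and $b\in[K]$ such
that $bM\leq\xi\leq(b+1)M$.

Lagrange interpolation of $F-F(0)$ at the integers $0,N/d,\dots,N$ shows that
$\abs{F'}\leq C_d\abs J/N$ on $[0,N]$, with $C_d$ depending only on $d$. If
$K\geq4C_dk^{\abs w+1}$ and $bM\leq n<(b+1)M$, it follows that
\[
 \abs{F(n)-F(\xi)}\leq C_d\abs J/K<k^j/2.
\]
So $F(n)\in J'$, and $(F(n))_k$ consists of $uw$ followed by $j$ digits.
\end{proof}

\subsection{A recursive inequality}
Fix a common multiple $K\geq2$ of $K_1$ and $d!(k^{m_0}-1)$ that is large enough
for Lemma \ref{lem:first}, and put $R=K^2$. For each $\ell\in\NN$, the set
$[R\ell]$ is the disjoint union of the $R$ progressions
\[
 I_{b,c}=\set{bK\ell+c+Ki}{i\in[\ell]},\qquad b,c\in[K].
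\]

\begin{proposition}\label{prop:one}
For every $\ell\in\NN$ and every admissible $F$, there are $b,c\in[K]$ such that
$a\circ F$ takes at most $r$ values on $I_{b,c}$.
\end{proposition}

\begin{proof}
We may assume that $F$ is not constant. Take $c$ and $v$ from Lemma
\ref{lem:last}, reducing $c$ modulo $K$, and take $b$ and $u$ from Lemma
\ref{lem:first} with $M=K\ell$. The elements of $Y=F(I_{b,c})$ are congruent to
each other modulo $k^{m_0}-1$, and congruent to $[wv]_k$ modulo $k^{\abs{wv}}$.
Their expansions begin with $uw$ and have a common length. If this length is
less than $\abs{uwwv}$, then all digits are determined and $\#Y=1$. Otherwise
Lemma \ref{lem:few} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
The inequality $\parith_a\leq p_a^{\leq d}$ is immediate. To specify a word
$(a(F(n)))_{n\in[R\ell]}$, it is enough to give the pair $(b,c)$ from
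Proposition \ref{prop:one}, the set of at most $r$ letters used on $I_{b,c}$,
and the restrictions of the word to all $R$ progressions. There are then at most
$r^\ell$ possibilities on $I_{b,c}$. On any other $I_{b',c'}$ there are at most
$p_a^{\leq d}(\ell)$, because $F(b'K\ell+c'+KX)$ is admissible. Therefore
\[
 p_a^{\leq d}(R\ell)\leq R\,2^{\#\Omega}\,r^\ell\,p_a^{\leq d}(\ell)^{R-1}.
\]
Put $E(\ell)=\log\bigl(p_a^{\leq d}(\ell)/r^\ell\bigr)$ and
$C=\log(R\,2^{\#\Omega})$. Since $R\geq4$, we obtain
\[
 E(R\ell)+C\leq(R-1)E(\ell)+2C\leq(R-1)\bigl(E(\ell)+C\bigr),
\]
and so $E(R^j)\leq(R-1)^j(E(1)+C)$ for all $j\geq0$. The function $E$ is
subadditive, since $F(X+\ell)$ is admissible whenever $F$ is. Expanding $\ell$
in base $R$, we conclude that
\[
 E(\ell)\ll\sum_{0\leq j\leq\log_R\ell}(R-1)^j\ll\ell^\eta,
 \qquad\text{where }\eta=\frac{\log(R-1)}{\log R}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
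The equivalence follows from Theorem \ref{thm:main}. If $r=\#\Omega$, then
$\Theta=\Omega$ in the proof of the lower bound, so a given word of length
$\ell\geq2$ equals $(\psi_{u,v}(\gamma_i))_i$ for some $(\gamma_i)\in H$. For
large $j$ there are $\gg k^{2j}$ progressions of words $(y_i)$ with
$\abs{y_i}=j$. As $H$ is a finite group, for each of them there is a progression
of words $(x_i)$, with $\abs{x_i}$ bounded independently of $j$, such that
$g(x_iwy_i)=\gamma_i$ for all $i$. The given word occurs along
$([uwx_iwy_iwv]_k)_i$. This arithmetic progression determines $(y_i)$, and its
terms are $O(k^j)$. It remains to take $k^j$ comparable to a small constant
multiple of $N$.
\end{proof}

\end{document}
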